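\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\calI}{\mathcal I}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
\newcommand{\im}{\mathsf{i}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Rog}{\operatorname{R}}
\newcommand{\Ds}{\slashed{\operatorname{D}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[State integrals at rational points: a short proof]{A short proof of the
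Garoufalidis--Kashaev formula for state integrals at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Kashaev found a closed formula for the 1-dimensional
state-integrals of Faddeev's quantum dilogarithm when $\sfb^2$ is a positive
rational number. We give a shorter proof. One application of the residue
theorem in a strip produces the state-sum. The quantum dilogarithm is then
split into a rectangular array of quantum dilogarithms with $\sfb=1$, whose
rows and columns produce the two cyclic dilogarithms. We also specify the
branches on which the formula holds.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec.intro}

\subsection{State-integrals and their state-sums}
\label{sub.sums}

Integrals of products of Faddeev's quantum dilogarithm $\Phi_\sfb$~\cite{Fad}
serve as partition functions of 3-manifolds in the work of Hikami~\cite{Hi},
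Dimofte--Gukov--Lenells--Zagier~\cite{DGLZ} and Andersen--Kashaev~\cite{AK}.
The basic family of such state-integrals is
\begin{equation}
\label{eq.I}
\calI_{A,B}(\sfb)=\int_{\BR+\im\epsilon}\Phi_\sfb(x)^B e^{-A\pi\im x^2}\,dx \,,
\end{equation}
where $B>A>0$ are integers and $\epsilon>0$ is small. The pairs $(1,2)$ and
$(1,3)$ belong to the knots $4_1$ and $5_2$. Appendix~\ref{sec.QDL} contains
the definition of $\Phi_\sfb$ and the standard facts about it that we use.

Garoufalidis--Kashaev~\cite[Thm.1.1]{GK} computed~\eqref{eq.I} in closed form
for every positive rational $\sfb^2$, a result that enters the work of
Garoufalidis--Zagier on quantum modularity~\cite{GZ}. The purpose of this paper
is to prove that theorem by a shorter argument, which we compare with earlier
ones in Section~\ref{sub.phi}.

We follow the notation of~\cite{GK} closely. Let $M,N$ be coprime positive
integers, choose integers $P,Q$ with $MP+NQ=1$, and put
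$$
\sfb=\sqrt{M/N},\qquad \sfs=\sqrt{MN},\qquad
c_\sfb=\tfrac{\im}{2}(\sfb+\sfb^{-1}),\qquad q_\pm=e^{2\pi\im\sfb^{\pm2}} \,.
$$
Thus $q_+$ and $q_-$ are roots of unity of order $N$ and $M$. The letters
$u,z,\theta_\pm$ always denote the following functions of a complex
variable $w$:
\begin{equation}
\label{eq.vars}
u=2\pi\sfs w,\qquad z=e^u,\qquad \theta_+=e^{u/N}=e^{2\pi\sfb w},\qquad
\theta_-=e^{u/M}=e^{2\pi\sfb^{-1}w} \,.
\end{equation}
Let
\begin{equation}
\label{eq.g}
g(x)=\frac{(-x)^A}{(1-x)^B},\qquad
g_k(x,q)=\frac{(-x)^{Ak}q^{Ak(k+1)/2}}{(qx;q)_k^B}\qquad (k\in\BZ) \,,
\end{equation}
so that $g_0=1$ and $g_k(x,q)=g(q^kx)\,g_{k-1}(x,q)$ for all $k\in\BZ$. The
\emph{state-sum} is
\begin{equation}
\label{eq.G}
G_{M,N}(\theta_+,\theta_-)=
\sum_{k=0}^{MN-1} g_{kP}(\theta_+,q_+)\,g_{kQ}(\theta_-,q_-) \,.
\end{equation}

\subsection{The dilogarithms and their branches}
\label{sub.branches}

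The formula involves the \emph{Rogers dilogarithm} and the \emph{cyclic
dilogarithm},
$$
\Rog(z)=\Li_2(z)+\frac12\log z\,\log(1-z)-\frac{\pi^2}{6},\qquad
\Ds_N(x;q)=\prod_{j=1}^N(1-q^jx)^{j/N} \,,
$$
through the combination
\begin{equation}
\label{eq.T}
T(w)=\frac{e^{\frac{\im}{2\pi\sfs^2}\Rog(z)}\,(1-z)^{\frac{(2M+1)(2N+1)}{4MN}}}
{\Ds_N(\theta_+;q_+)\,\Ds_M(\theta_-;q_-)} \,.
\end{equation}
We always take $\log z=u$. For $\Re w<0$, the functions $\Li_2(z)$,
$\log(1-z)$ and $\log(1-q_\pm^j\theta_\pm)$ are defined by their power series.
They continue analytically along every path in the $w$-plane on which
$z\neq1$. By a \emph{branch} we mean the result of continuing all of them along
one such path.

Suppose that $w$ solves the gluing equation $g(z)=1$. We give each of the $B$
quantum dilogarithms in~\eqref{eq.I} its own branch at $w$, in such a way that
the resulting values $\ell_1,\dots,\ell_B$ of $\log(1-z)$ solve the gluing
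equation in its logarithmic form
\begin{equation}
\label{eq.flat}
\ell_1+\dots+\ell_B=A(u-\pi\im) \,.
\end{equation}
This is always possible. Indeed, for any choice of branches the two sides
differ by an element of $2\pi\im\BZ$, and a loop around $w=0$ changes $\ell_1$
by $\pm2\pi\im$. We write $T(w)^B$ for the product of the corresponding $B$
values of $T$. It is an ordinary power when the branches can be taken equal,
and the proof will show that it does not depend on which branches
satisfying~\eqref{eq.flat} are used. Conditions of this kind are familiar from
the flattenings of Neumann~\cite{Ne}.

\subsection{The value of the state-integral}
\label{sub.value}

Let $\lambda$ be a real number with $-(M+N)/2<\lambda<0$, generic in the sense
that $g(z)\neq1$ on the line $\sfs\Im w=\lambda$. Set
\begin{equation}
\label{eq.S}
\calS=\{w\in\BC \mid g(z)=1,\ \lambda<\sfs\Im w<\lambda+1\} \,.
\end{equation}

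\begin{theorem}[{\cite[Thm.1.1]{GK}}]
\label{thm.1}
For all integers $B>A>0$, all coprime $M,N\geq1$ and all $\lambda$ as above,
\begin{equation}
\label{eq.main}
\calI_{A,B}(\sfb)=
e^{\pi\im\frac{B+3A(M+N+1)^2-6MN}{12MN}}\,\sfs^{-1}
\sum_{w\in\calS}\frac{T(w)^B}{z\,g'(z)}\,G_{M,N}(\theta_+,\theta_-) \,.
\end{equation}
\end{theorem}

The first case is an identity that was found numerically by Garoufalidis and
Zagier and proved in~\cite{GK}.

\begin{corollary}
\label{cor.41}
If $V=2\Im\Li_2(e^{\pi\im/3})$ denotes the volume of the $4_1$ knot, then
$$
\calI_{1,2}(1)=\frac{e^{\pi\im/6}}{\sqrt3}
\left(e^{\frac{V}{2\pi}}-e^{-\frac{V}{2\pi}}\right) \,.
$$
\end{corollary}

\begin{remark}
\label{rem.branch}
Condition~\eqref{eq.flat} is not stated in~\cite{GK}. It is used tacitly
in~\cite[Sec.2.2]{GK}, where a complex power of $g(z)$ is replaced by $1$. Our
proof covers arbitrary branches as well: if
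$A(u-\pi\im)-\sum_j\ell_j=2\pi\im\nu$, then by Equation~\eqref{eq.fT} the term
of $w$ in~\eqref{eq.main} has to be multiplied by
$$
\exp\left(\nu\,\frac{u+\pi\im(2M+2N+1)}{2MN}\right) \,.
$$
This factor cannot be ignored. For $(A,B)=(1,3)$ and $-1<\lambda<0$, the set
$\calS$ contains a real point $w$, with $z=2.3247\ldots$. There every
$\Im\ell_j$ is an odd multiple of $\pi$. Three equal branches therefore give
$\nu\neq0$, and the factor has modulus $z^{\nu/(2MN)}\neq1$.
\end{remark}

\subsection{The quantum dilogarithm at rational points}
\label{sub.phi}

The proof of Theorem~\ref{thm.1} has two parts. Section~\ref{sec.residues}
expresses the integral through finitely many values of its integrand.
Section~\ref{sec.phi} computes these values, by proving the following form
of~\cite[Thm.1.9]{GK}.

\begin{theorem}
\label{thm.2}
On every branch,
\begin{equation}
\label{eq.phi}
\Phi_\sfb(w+c_\sfb)=
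\frac{e^{\frac{\im}{2\pi\sfs^2}\Li_2(z)}\,(1-z)^{1+\frac{\im u}{2\pi\sfs^2}}}
{\Ds_N(\theta_+;q_+)\,\Ds_M(\theta_-;q_-)} \,.
\end{equation}
\end{theorem}

No result of~\cite{GK} is assumed. Our argument is related to earlier work as
follows.
\begin{itemize}
\item[(a)]
In the first part we divide the integrand by $1-g(z)$ and shift the contour.
This device is taken from~\cite[Lem.2.1]{GK}, and is classical for Mordell
integrals~\cite{Mo}. In~\cite[Lems.2.2, 2.3]{GK} the state-sum is studied as a
rational function and is built into the integrand, by cutting the strip into
$MN$ pieces and superposing them. We leave the strip whole, and the state-sum
is just the sum of the residues.
\item[(b)]
The main saving is in the second part. The proof of Theorem~\ref{thm.2}
in~\cite[Sec.3]{GK} computes three families of residues, identifies two of them
by a separate lemma on $\sum_m x^m/(1-q^m)$, and integrates the three results.
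For $M=1$, McPhail-Snyder~\cite[Sec.2.2]{MS} instead sums two infinite series
of residues and matches power series, using a weighted sum of roots of unity.
We compute a single residue, at $\sfb=1$, and need no weighted sums of roots of
unity. The exponents $j/N$ of the cyclic dilogarithm appear directly, as the
shifts in a multiplication formula.
\item[(c)]
That multiplication formula is well known; see Ruijsenaars~\cite{Ru}
or~\cite[Eqn.B.61]{Eb}. Goncharov~\cite[Thms.3.2, 3.3]{Go} uses it to reduce
his quantum polylogarithms at rational parameters to sums of their values at
parameter $1$. What we add is the observation that for $\Phi_\sfb$ this sum
collapses, by rows and columns, to~\eqref{eq.phi}.
\end{itemize}


\section{The state-integral as a sum of residues}
\label{sec.residues}

\subsection{A contour shift}
\label{sub.shift}

Consider the shifted integrand
$$
f(w)=\Phi_\sfb(w+c_\sfb)^B\,e^{-A\pi\im(w+c_\sfb)^2} \,.
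$$
By Appendix~\ref{sec.QDL}, it is a meromorphic function with the following
properties.
\begin{itemize}
\item[(i)]
It has no poles in the half-plane $\Im w<0$.
\item[(ii)]
It decays exponentially as $|\Re w|\to\infty$, uniformly for $\sfs\Im w$ in
compact subsets of $(-(M+N)/2,\infty)$.
\item[(iii)]
It satisfies $f(w+\im\sfb^{\pm1})=g(q_\pm\theta_\pm)\,f(w)$.
\end{itemize}

\begin{lemma}
\label{lem.res}
We have
\begin{equation}
\label{eq.res}
\calI_{A,B}(\sfb)=\frac{1}{\im\sfs}\sum_{w\in\calS}
\frac{f(w)}{z\,g'(z)}\,G_{M,N}(\theta_+,\theta_-) \,.
\end{equation}
\end{lemma}

\begin{proof}
The shift of $w$ by $\im\sfb^{\pm1}$ multiplies $\theta_\pm$ by $q_\pm$ and
fixes $\theta_\mp$. So (iii) gives
$$
f(w+\im m\sfb+\im n\sfb^{-1})=g_m(\theta_+,q_+)\,g_n(\theta_-,q_-)\,f(w)
\qquad (m,n\in\BZ) \,.
$$
Putting $X=0$ and $X=1$ in $\prod_{j=1}^N(X-q_+^j\theta_+)=X^N-z$ shows that
$g_N(\theta_+,q_+)=g(z)$. Since $\sfs=N\sfb$ and $1/\sfs=P\sfb+Q\sfb^{-1}$,
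we obtain
\begin{equation}
\label{eq.two}
f(w+\im\sfs)=g(z)f(w),\qquad
\sum_{k=0}^{MN-1}f(w+\im k/\sfs)=G_{M,N}(\theta_+,\theta_-)\,f(w) \,.
\end{equation}
In particular, the state-sum does not depend on $P$ and $Q$.

The function $z$ has period $\im/\sfs$, hence also period
$\im\sfs=MN\cdot\im/\sfs$. By~\eqref{eq.two}, the function
\begin{equation}
\label{eq.h}
h(w)=\frac{f(w)}{1-g(z)}=\frac{f(w-\im\sfs)}{g(z)^{-1}-1}
\end{equation}
satisfies $h(w)-h(w+\im\sfs)=f(w)$. Let $\calC=\BR+\im\lambda/\sfs$, and
consider $h$ on the closed strip between $\calC$ and $\calC+\im\sfs$. The first
expression in~\eqref{eq.h} decays exponentially at both ends of the strip, by
(ii) and because $g(0)=g(\infty)=0$. In the second expression, the numerator is
holomorphic on the strip by (i), and the denominator is entire in $w$. Hence
$h$ can have poles only where $g(z)=1$, that is, at the points $w+\im k/\sfs$
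with $w\in\calS$ and $0\le k<MN$. At these points $g'(z)\neq0$, because
$g'(z)/g(z)=A/z+B/(1-z)$ vanishes only at $z=-A/(B-A)$, and $0<g<1$ on the
negative real axis.

By (i) and (ii) we may move the contour of~\eqref{eq.I} to $\calC+c_\sfb$.
The residue theorem now gives
$$
\calI_{A,B}(\sfb)=\int_\calC f(w)\,dw
=\left(\int_\calC-\int_{\calC+\im\sfs}\right)h(w)\,dw
=2\pi\im\sum_{w\in\calS}\sum_{k=0}^{MN-1}
\frac{f(w+\im k/\sfs)}{-2\pi\sfs\,z\,g'(z)} \,,
$$
and the sum over $k$ is given by~\eqref{eq.two}.
\end{proof}

\subsection{The Rogers dilogarithm: proof of Theorem~\ref{thm.1}}
\label{sub.proof1}

Put
$$
\kappa=\frac{2M+2N+1-\im u/\pi}{4MN} \,.
$$
Comparing~\eqref{eq.T} with~\eqref{eq.phi}, we see that on every branch
$$
\Phi_\sfb(w+c_\sfb)=e^{\frac{\pi\im}{12MN}}\,e^{-\kappa\log(1-z)}\,T(w) \,.
$$
On the other hand, $w+c_\sfb=(u+\pi\im(M+N))/(2\pi\sfs)$, and expanding the
square gives
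$$
-\pi\im(w+c_\sfb)^2=\frac{\pi\im(M+N+1)^2}{4MN}+\kappa\,(u-\pi\im) \,.
$$
Therefore, for any $B$ branches, with values $T_j$ of $T(w)$ and $\ell_j$ of
$\log(1-z)$,
\begin{equation}
\label{eq.fT}
f(w)=e^{\pi\im\frac{B+3A(M+N+1)^2}{12MN}}\;T_1\cdots T_B\;
e^{\kappa\,(A(u-\pi\im)-\ell_1-\dots-\ell_B)} \,.
\end{equation}
Under~\eqref{eq.flat} the last factor is $1$. Substituting~\eqref{eq.fT}
into~\eqref{eq.res} and writing $1/\im=e^{-\pi\im/2}$ gives~\eqref{eq.main}.
\qed

\subsection{The case of the \texorpdfstring{$4_1$}{4\_1} knot}
\label{sub.41}

To deduce Corollary~\ref{cor.41}, take $(A,B)=(1,2)$, $M=N=1$ and
$-1/6<\lambda<0$. Then $\calS=\{\im/6,\,5\im/6\}$ and $z=e^{\pm\pi\im/3}$,
where the upper sign refers to $w=\im/6$. Horizontal paths lead to the
principal values
$$
\log(1-z)=\mp\frac{\pi\im}{3},\qquad
\Li_2(z)=\frac{\pi^2}{36}\pm\frac{\im V}{2} \,,
$$
and~\eqref{eq.flat} holds with two equal branches. We find
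$$
T(w)^2=e^{\im\Rog(z)/\pi}(1-z)^{1/2}=e^{-\pi\im/4}e^{\mp\frac{V}{2\pi}},\qquad
z\,g'(z)=\frac{1+z}{1-z}=\pm\im\sqrt3 \,.
$$
The constant in front of the sum in~\eqref{eq.main} is $e^{-\pi\im/12}$, and
the corollary follows.
\qed


\section{Proof of Theorem~\ref{thm.2}}
\label{sec.phi}

Let $\phi_\sfb=\log\Phi_\sfb$ be the integral in~\eqref{eq.def}. We begin with
the well-known case $\sfb=1$, which we treat by the contour shift used
in~\cite[Sec.3]{GK}.

\begin{lemma}
\label{lem.one}
For $\Re x<0$ and $|\Im x|<1$,
\begin{equation}
\label{eq.one}
\phi_1(x)=\frac{\im}{2\pi}\Li_2(e^{2\pi x})+\im x\log(1-e^{2\pi x}) \,.
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
\phi_1'(x)=\int_{\BR+\im\epsilon}\frac{e^{-2\im xt}}{2\im\sinh^2t}\,dt \,.
$$
Lowering the contour by $\pi\im$ multiplies this integral by $e^{-2\pi x}$. The
only pole crossed is $t=0$, with residue $-x$. Hence
$(e^{-2\pi x}-1)\,\phi_1'(x)=-2\pi\im x$. So the two sides of~\eqref{eq.one}
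have the same derivative, and both tend to $0$ as $x\to-\infty$.
\end{proof}

By analytic continuation, it suffices to prove~\eqref{eq.phi} for $\Re w<0$ and
$-\sfb-\sfb^{-1}<\Im w<0$, on the branch given by the power series. Since
$\sfs=N\sfb=M\sfb^{-1}$, we have the finite geometric sums
$$
\frac{e^{\sfb t}}{\sinh(\sfb t)}=\sum_{j=1}^N\frac{e^{(2j/N-1)\sfs t}}{\sinh(\sfs t)},
\qquad
\frac{e^{t/\sfb}}{\sinh(t/\sfb)}=\sum_{k=1}^M\frac{e^{(2k/M-1)\sfs t}}{\sinh(\sfs t)} \,.
$$
Multiply them, integrate against $e^{-2\im wt}\,dt/(4t)$, and take $\sfs t$ as
the new variable on the right. This gives the multiplication formula
\begin{equation}
\label{eq.mult}
\phi_\sfb(w+c_\sfb)=\sum_{j=1}^N\sum_{k=1}^M\phi_1(x_{jk}),\qquad
x_{jk}=\frac{w}{\sfs}+\im\left(\frac jN+\frac kM-1\right) \,.
\end{equation}
Our assumptions on $w$ give $\Re x_{jk}<0$ and $|\Im x_{jk}|<1$, so all the
integrals converge and Lemma~\ref{lem.one} applies. With
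$y_{jk}=e^{2\pi x_{jk}}$ we get
\begin{equation}
\label{eq.array}
\phi_\sfb(w+c_\sfb)=\sum_{j,k}\left[\frac{\im}{2\pi}\Li_2(y_{jk})
+\left(1+\frac{\im u}{2\pi\sfs^2}-\frac jN-\frac kM\right)\log(1-y_{jk})\right] \,.
\end{equation}

Now look at the array $y_{jk}=e^{u/(MN)}e^{2\pi\im j/N}e^{2\pi\im k/M}$. Its
$j$-th row consists of the $M$-th roots of $q_+^j\theta_+$. Its $k$-th column
consists of the $N$-th roots of $q_-^k\theta_-$. As $M$ and $N$ are coprime,
the whole array consists of the $MN$-th roots of $z$. For $|a|<1$, the power
series show that
$$
\sum_{y^n=a}\log(1-y)=\log(1-a),\qquad \sum_{y^n=a}\Li_2(y)=\frac1n\Li_2(a) \,.
$$
In~\eqref{eq.array}, sum the terms with coefficient $j/N$ along rows, those with
coefficient $k/M$ along columns, and the others over the whole array. The
result is
\begin{multline*}
\phi_\sfb(w+c_\sfb)=\frac{\im}{2\pi\sfs^2}\Li_2(z)
+\left(1+\frac{\im u}{2\pi\sfs^2}\right)\log(1-z)\\
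-\sum_{j=1}^N\frac jN\log(1-q_+^j\theta_+)
-\sum_{k=1}^M\frac kM\log(1-q_-^k\theta_-) \,,
\end{multline*}
and its exponential is~\eqref{eq.phi}.
\qed


\appendix

\section{Standard facts about the quantum dilogarithm}
\label{sec.QDL}

For $\sfb>0$ and $|\Im x|<\Im c_\sfb$, Faddeev's function is
\begin{equation}
\label{eq.def}
\Phi_\sfb(x)=e^{\phi_\sfb(x)},\qquad
\phi_\sfb(x)=\int_{\BR+\im\epsilon}
\frac{e^{-2\im xt}}{4\sinh(\sfb t)\sinh(t/\sfb)}\,\frac{dt}{t} \,,
\end{equation}
with $\epsilon>0$ small. We quote the following from~\cite[Sec.6]{FKV}
and~\cite[App.A]{AK}. The function $\Phi_\sfb$ extends meromorphically to
$\BC$, its poles are the points $c_\sfb+\im m\sfb+\im n\sfb^{-1}$ with integers
$m,n\geq0$, and
\begin{align}
\label{eq.shift}
\Phi_\sfb(x-\im\sfb^{\pm1}/2)&=(1+e^{2\pi\sfb^{\pm1}x})\,\Phi_\sfb(x+\im\sfb^{\pm1}/2) \,,\\
\label{eq.inv}
\Phi_\sfb(x)\,\Phi_\sfb(-x)&=\Phi_\sfb(0)^2\,e^{\pi\im x^2} \,.
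\end{align}

These facts imply properties (i)--(iii) of Section~\ref{sub.shift}. Property
(i) follows from the location of the poles.

For (ii), note that $|e^{-2\im xt}|=e^{2\epsilon\Re x+2\Im x\Re t}$ on the
contour in~\eqref{eq.def}. Hence $\phi_\sfb(x)\to0$ as $\Re x\to-\infty$,
uniformly for $|\Im x|\le\sfb/2$. By~\eqref{eq.shift}, $\Phi_\sfb(x)\to1$ as
$\Re x\to-\infty$, uniformly for bounded $\Im x$. Together with~\eqref{eq.inv},
this gives, again uniformly for bounded $\Im x$,
$$
\Phi_\sfb(x)^Be^{-A\pi\im x^2}=
\begin{cases}
O\big(e^{-2\pi A\,|\Re x|\Im x}\big) & \text{as } \Re x\to-\infty,\\[2pt]
O\big(e^{-2\pi(B-A)\,|\Re x|\Im x}\big) & \text{as } \Re x\to+\infty.
\end{cases}
$$
For $x=w+c_\sfb$, the condition $\Im x>0$ reads $\sfs\Im w>-(M+N)/2$, which
proves (ii).

For (iii), the shift $w\mapsto w+\im\sfb^{\pm1}$ divides $\Phi_\sfb(w+c_\sfb)$
by $1-q_\pm\theta_\pm$, according to~\eqref{eq.shift}, and it multiplies
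$e^{-\pi\im(w+c_\sfb)^2}$ by $-q_\pm\theta_\pm$.


\end{document}
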